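\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=gray]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Fun}{\mathsf{Fun}}
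\newcommand{\Funex}{\mathsf{Fun}^{\mathsf{ex}}}
\newcommand{\Funtwo}{\mathsf{Fun}^{2\text{-}\mathsf{ex}}}
\newcommand{\Mot}{\mathsf{Mot}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Kto}{\mathsf{K}^{(2,1)}}
\newcommand{\Ktwo}{\mathsf{K}^{(2)}}
\renewcommand{\hom}{\mathsf{hom}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\idem}{\mathsf{idem}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\xra}{\xrightarrow}

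\title{A short proof of the corepresentability of noncommutative motives and secondary K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the corepresentability theorems of Mazel-Gee--Stern for noncommutative motives and for secondary algebraic K-theory, in their original generality. The localization onto $(2,1)$-motives is an explicit objectwise Verdier quotient. Its relations are identified by a factorization property, which comes down to an observation about paths in a quiver with three vertices. We also show that an auxiliary theorem of Mazel-Gee--Stern requires an extra hypothesis, and that this hypothesis holds where the theorem is applied.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}

\bit{Secondary algebraic K-theory} is the form of algebraic K-theory in which categories take the place of modules. Mazel-Gee--Stern \cite{MGS} identify it with a spectrum of maps between 2-motives (Theorem~\ref{thm.C}). They deduce this from a similar description of the category of noncommutative motives (Theorem~\ref{thm.B}).

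In this paper, we reprove both theorems with their original definitions and hypotheses. The two sides of Theorem~\ref{thm.B} are Verdier quotients of the same stable category, and the proof consists in checking that the two lists of relations agree.

The introduction continues as follows.
\begin{itemize}
\item[\S\ref{sub.background}:] We recall the history of the problem.
\item[\S\ref{sub.results}:] We state the theorems.
\item[\S\ref{sub.method}:] We compare our argument with earlier ones.
\item[\S\ref{sub.outline}:] We indicate where each step is carried out.
\item[\S\ref{sub.notation}:] We fix notation.
\end{itemize}

\subsection{Background}
\label{sub.background}

Blumberg--Gepner--Tabuada \cite{BGT} proved that mapping spectra between additive motives of stable categories are K-theory spectra. This reduces the construction of trace maps out of K-theory to the Yoneda lemma. Secondary K-theory was proposed by To\"en--Vezzosi \cite{TV}, and Hoyois--Scherotzke--Sibilla \cite{HSS} recast it as the K-theory of a category of noncommutative motives. Mazel-Gee--Stern extended that definition to stable 2-categories and categorified the theorem of \cite{BGT}. Recently, Matsukawa \cite{Mat} has developed additive motives in all categorical dimensions, working in a tower of compactly generated linear categories.

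\subsection{Main results}
\label{sub.results}

A small stable 2-category $\cX$ has a stable category $\Mot(\cX)$ of \bit{motives}. It comes with a functor $\cL_\cX \colon \iota_1\cX \to \Mot(\cX)$ under which 1-localization sequences become exact (Definition~\ref{def.mot}). The \bit{$(2,1)$-ary K-theory} and the \bit{secondary K-theory} of $\cX$ are
\[
\Kto(\cX) := \Mot(\cX)^\omega
\qquad\text{and}\qquad
\Ktwo(\cX) := \K(\Kto(\cX)).
\]
We begin with an auxiliary result.

\begin{mainthm}[Theorem~\ref{thm.A.body}]
\label{thm.A}
Let $\cX$ be a small stable 2-category that admits cotensors by $[n]$ for all $n \geq 0$. For all $A,B \in \cX$, there is a canonical equivalence of spectra
\[
\hom_{\Mot(\cX)}(\cL_\cX A, \cL_\cX B) \simeq \K(\hom_\cX(A,B)).
\]
\end{mainthm}

\noindent This is asserted in \cite[Theorem 2.3.1]{MGS} without the hypothesis on cotensors. In that generality it is false (Example~\ref{ex.counter}). The hypothesis holds in the one case needed for Theorem~\ref{thm.C}, so the two main theorems are unaffected.

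One level up there is a 2-category $\Mot_{2,1}$ of \bit{$(2,1)$-motives}. It comes with a functor $\cL_{2,1} \colon \iota_2\St_2 \to \Mot_{2,1}$ (Definition~\ref{def.21mot} and Notation~\ref{not.L21}). The next result is \cite[Theorem 3.3.1]{MGS}.

\begin{mainthm}[Theorem~\ref{thm.B.body}]
\label{thm.B}
For small stable 2-categories $\cX$ and $\cY$ with $\cX$ compact, there is a canonical equivalence of stable categories
\[
\hom_{\Mot_{2,1}}(\cL_{2,1}\cX, \cL_{2,1}\cY) \simeq \Kto(\Funtwo(\cX,\cY)).
\]
\end{mainthm}

Finally, the category of \bit{2-motives} is $\Mot_2 := \Mot(\Mot_{2,1}^\omega)$, and $\cL_2 \colon \iota_1\St_2^\omega \to \Mot_2$ is the composite of $\cL_{2,1}$ and $\cL_{\Mot_{2,1}^\omega}$. The last result is \cite[Theorem 3.4.4]{MGS}.

\begin{mainthm}[Theorem~\ref{thm.C.body}]
\label{thm.C}
For compact stable 2-categories $\cX$ and $\cY$, there is a canonical equivalence of spectra
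\[
\hom_{\Mot_2}(\cL_2\cX, \cL_2\cY) \simeq \Ktwo(\Funtwo(\cX,\cY)).
\]
When $\cX$ is the unit of $\St_2$, the right side is $\Ktwo(\cY)$.
\end{mainthm}

\subsection{Relation to earlier work}
\label{sub.method}

Our proof of Theorem~\ref{thm.B} has two steps.

The first is a formula for the localization onto $\Mot_{2,1}$: one divides a presheaf, value by value, by the objects that measure its failure to be a motive (Proposition~\ref{prop.quotient}). In \cite{MGS}, the localization is obtained from an enriched adjoint functor theorem. The functor $\Mot$ is then made 2-functorial and shown to be additive, and a universal property is verified for it. The formula replaces these steps. Its closest antecedent is the observation, in the proof of \cite[Theorem 3.3.1]{MGS}, that the comparison map is a componentwise epimorphism.

The second step shows that every 1-localization sequence of functors comes from a 2-localization sequence with compact terms (Proposition~\ref{prop.factor}). Passing through a universal example in this way goes back to Waldhausen \cite[Proposition 1.3.2]{Wal}. The example used in \cite{MGS} is the 2-category of all 1-localization sequences in a compact approximation to $\cY$.\footnote{Its compactness is deduced from \cite[Observation 1.3.6]{MGS}. The retraction given there shows that the outer terms of a 2-localization sequence are compact when the middle term is, whereas the application needs the converse. We use only the first implication.} We instead tensor $\cX$ with a stable 2-category $\cW$ generated by one 1-localization sequence, a variant of the object constructed in \cite[Lemma 1.2.9]{MGS}.

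This use of a tensor product is due to Matsukawa, whose construction in \cite[\S\S3.2--3.3]{Mat} is the closest to ours. There the classifying object is shown to be the middle term of an exact sequence one level up. That argument classifies coherent adjunctions, upgrades the resulting universal property to an enriched one, and transports a $3 \times 3$ diagram across it. We need no classification: maps out of our $\cW$ only have to exist. We observe that two hom-categories of $\cW$ vanish (Lemma~\ref{lem.W}), and that this vanishing already forces a 2-localization sequence (Lemma~\ref{lem.recognition}).

Our proof of Theorem~\ref{thm.A} is a direct form of the $S_\bullet$-argument of \cite[\S7]{BGT} and \cite[\S5.4]{HSS}; see also the short proof of universality in \cite{HLS}. Its only K-theoretic input is the additivity theorem. No result of \cite{MGS} or \cite{Mat}, and no corepresentability theorem, is assumed anywhere below.

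\subsection{Outline}
\label{sub.outline}

\begin{itemize}
\item[\S\ref{sec.factor}:] We prove the factorization property of 1-localization sequences.
\item[\S\ref{sec.mot}:] We describe compact motives as a quotient, and prove Theorem~\ref{thm.A}.
\item[\S\ref{sec.21mot}:] We describe $(2,1)$-motives as quotients, and prove Theorems~\ref{thm.B} and~\ref{thm.C}.
\item[\S\ref{app}:] We state the general results that we take from the literature.
\end{itemize}

\subsection{Notation and conventions}
\label{sub.notation}

Throughout, ``$n$-category'' means $(\infty,n)$-category, and $\iota_k$ discards the noninvertible morphisms of dimension greater than $k$. Hom-objects and adjunctions are enriched. An object is \bit{compact} if its enriched hom functor preserves filtered colimits, and $(-)^\omega$ denotes the compact objects.

We write $\St$ for the 2-category of small stable categories, $(-)^\idem$ for idempotent completion, and $\K$ for connective K-theory. The free stable category on a category $\cC$ is denoted $\bS[\cC]$. It is generated by objects $[x]$ for $x \in \cC$, and it sits in $\Fun(\cC^\op,\Sp)$ via $[x] = \Sigma^\infty_+\hom(-,x)$. Numbered references to \cite{MGS} follow its arXiv version.

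\section{Localization sequences and their factorization}
\label{sec.factor}

In this section, we recall the two kinds of localization sequences (\S\ref{sub.defs}) and give a criterion for recognizing the second kind (\S\ref{sub.recognition}). We then show that the first kind factors through the second (\S\ref{sub.W}).

\subsection{Localization sequences}
\label{sub.defs}

The definitions in this subsection are those of \cite[\S1]{MGS}.

\begin{definition}
A 2-category is \bit{stably-enriched} if it has stable hom-categories and composition is exact in each variable. It is \bit{stable} if it also has finite sums. A functor is \bit{2-exact} if it is exact on hom-categories. We write $\St_2$ for the 3-category of small stable 2-categories. It is closed symmetric monoidal, with internal hom the 2-category $\Funtwo(\cX,\cY)$ of 2-exact functors (Observation~\ref{obs.closed}).
\end{definition}

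\begin{definition}
\label{def.loc}
A \bit{1-localization sequence} in a stably-enriched 2-category is a pair of morphisms $A \xra{i} B \xra{L} C$ with right adjoints $i \dashv R$ and $L \dashv j$ such that
\begin{enumerate}
\item the unit $\id_A \to Ri$ and the counit $Lj \to \id_C$ are invertible,
\item $Li \simeq 0$, and hence $Rj \simeq 0$, and
\item the sequence $iR \to \id_B \to jL$, with its nullhomotopy through $jLiR \simeq 0$, is exact.
\end{enumerate}
A \bit{2-localization sequence} is a pair of morphisms $\cZ_0 \xra{i} \cZ \xra{L} \cZ_1$ in $\St_2$ with right adjoints $R$ and $j$ satisfying (1) and (2), such that
\[
P := iR \longrightarrow \id_\cZ \longrightarrow jL =: Q
\]
is a 1-localization sequence in $\Funtwo(\cZ,\cZ)$. In both cases we call $iR \to \id \to jL$ the \bit{middle sequence}. A 2-localization sequence is \bit{compact} if its three terms are.
\end{definition}

\begin{observation}
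\label{obs.basic}
We use the following consequences of the definitions freely.
\begin{enumerate}
\item A 2-exact functor preserves 1-localization sequences. Hence an $\St_2$-enriched functor, such as $\cX \otimes -$, preserves 2-localization sequences.
\item A zero morphism has a contractible space of automorphisms. So a 1-localization sequence in a stable 2-category $\cX$ extends uniquely to a commutative square in $\iota_1\cX$ with fourth vertex $0$. We identify the sequence with this square.
\item The outer terms of a 2-localization sequence are retracts of its middle term. So the sequence is compact as soon as its middle term is.
\end{enumerate}
\end{observation}

\subsection{Recognizing 2-localization sequences}
\label{sub.recognition}

In this subsection, we assemble 1-localization sequences chosen one object at a time into a 2-localization sequence.

\begin{lemma}
\label{lem.recognition}
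Let $\cZ$ be a small stable 2-category, and let $\cZ_0,\cZ_1 \subseteq \cZ$ be full sub-2-categories closed under finite sums. Suppose that
\begin{enumerate}
\item $\hom(A,C) \simeq 0 \simeq \hom(C,A)$ for all $A \in \cZ_0$ and $C \in \cZ_1$, and
\item each $B \in \cZ$ is given a 1-localization sequence $A \xra{i} B \xra{L} C$ with $A \in \cZ_0$ and $C \in \cZ_1$.
\end{enumerate}
Then there is a 2-localization sequence $\cZ_0 \to \cZ \to \cZ_1$ whose middle sequence has the given sequences as its components.
\end{lemma}

\begin{proof}
For $A' \in \cZ_0$, composition with $i$ is a fully faithful functor $\hom(A',A) \to \hom(A',B)$. It is essentially surjective, because any $g \colon A' \to B$ has $Lg \simeq 0$ and so $g \simeq iRg$. Dually, composition with $L$ is an equivalence $\hom(C,C') \to \hom(B,C')$ for $C' \in \cZ_1$. By the Yoneda lemma, the inclusion of $\cZ_0$ has a right adjoint and the inclusion of $\cZ_1$ has a left adjoint. The composite $\cZ_0 \to \cZ \to \cZ_1$ is zero by (1). The counit and the unit form a sequence
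\begin{equation}
\label{eq.middle}
P \longrightarrow \id_\cZ \longrightarrow Q
\end{equation}
whose component at $B$ is $A \xra{i} B \xra{L} C$.

We claim that both maps in \eqref{eq.middle} have right adjoints. Their components do, so by Fact~\ref{fact.mates} it suffices to consider mates. For a morphism $g \colon B \to B'$, the mates of the two naturality squares are
\[
P(g)R \xra{\ \sim\ } R'i'P(g)R \simeq R'g\,iR \longrightarrow R'g
\qquad\text{and}\qquad
gj \longrightarrow j'L'gj \simeq j'Q(g)Lj \xra{\ \sim\ } j'Q(g).
\]
The remaining arrow in the first has cofiber $(R'gj)L$, and the remaining arrow in the second has fiber $i'(R'gj)$. Both vanish, since $R'gj \in \hom(C,A') \simeq 0$. This proves the claim.

Conditions (1)--(3) of Definition~\ref{def.loc} for \eqref{eq.middle} can now be checked on components (Observation~\ref{obs.closed}), where they hold by assumption.
\end{proof}

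\subsection{The factorization}
\label{sub.W}

In this subsection, we apply Lemma~\ref{lem.recognition} to a stable 2-category generated by a single 1-localization sequence.

\begin{construction}
Start with the free stably-enriched 2-category on the quiver
\[
\begin{tikzcd}[column sep=large]
a \arrow[r, shift left, "i"] & b \arrow[l, shift left, "R"] \arrow[r, shift left, "L"] & c \arrow[l, shift left, "j"]
\end{tikzcd}
\]
and perform the following steps, keeping $\{a,b,c\}$ as the set of objects.\footnote{That is, we work with categorical algebras and complete at the end. Completion does not change hom-categories (Fact~\ref{fact.enriched}).}
\begin{enumerate}
\item Adjoin 2-morphisms $\id_a \to Ri$, $iR \to \id_b$, $\id_b \to jL$, and $Lj \to \id_c$.
\item Adjoin one homotopy for each of the four triangle identities.
\item Invert $\id_a \to Ri$, $Lj \to \id_c$, and $0 \to Li$. Then invert the resulting map $\mathsf{cofib}(iR \to \id_b) \to jL$.
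\end{enumerate}
Call the result $\cW^\circ$, and let $\cW := \Env(\cW^\circ) \in \St_2$ be obtained by adjoining finite sums.
\end{construction}

\begin{lemma}
\label{lem.W}
\leavevmode
\begin{enumerate}
\item The stable 2-category $\cW$ is compact.
\item The sequence $a \to b \to c$ is a 1-localization sequence. Every 1-localization sequence in a stable 2-category $\cA$ is its image under some 2-exact functor $\cW \to \cA$.
\item We have $\hom_\cW(a,c) \simeq 0 \simeq \hom_\cW(c,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c_k$ for the walking $k$-cell. The three steps are pushouts along the stabilizations of $\partial c_2 \to c_2$, of $c_2 \amalg_{\partial c_2} c_2 \to c_2$, and of $c_2 \to c_1$, respectively. So $\Funtwo(\cW,-)$ is built by finite limits from the functors $\Fun(c_k,-)$ with $k \leq 2$. It preserves filtered colimits by Fact~\ref{fact.cells}, which proves (1).

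Adjunctions are defined in the homotopy 2-category, so $a \to b \to c$ is a 1-localization sequence by construction. Given a 1-localization sequence in $\cA$, any choice of adjoints, units, counits, and homotopies for the triangle identities defines a functor $\cW \to \cA$. This proves (2).

For (3), consider in each hom-category of $\cW^\circ$ the stable subcategory generated by the paths in the quiver, including the empty ones. Composition is biexact, so these subcategories form a subobject of $\cW^\circ$. It contains every cell of the presentation, and is therefore all of $\cW^\circ$. Now, a path from $a$ to $c$ first reaches $c$ along $L$, and the preceding arrow must be $i$. So it contains $Li$ and is zero. Likewise, a path from $c$ to $a$ contains $Rj$ and is zero.
\end{proof}

\begin{proposition}
\label{prop.factor}
Let $\cX,\cY \in \St_2$, with $\cX$ compact. Up to equivalence, the 1-localization sequences in $\Funtwo(\cX,\cY)$ are exactly the sequences
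\[
gPf \longrightarrow gf \longrightarrow gQf,
\]
where $P \to \id_\cZ \to Q$ is the middle sequence of a compact 2-localization sequence and $\cX \xra{f} \cZ \xra{g} \cY$ are 2-exact functors.
\end{proposition}

\begin{proof}
Every such sequence is a 1-localization sequence, because the functor $T \mapsto gTf$ is 2-exact.

For the converse, let $\cW_0,\cW_1 \subseteq \cW$ consist of the finite sums of copies of $a$ and of $c$, respectively. Every object of $\cW$ is the middle term of a finite sum of the 1-localization sequences
\[
a = a \to 0, \qquad a \to b \to c, \qquad 0 \to c = c.
\]
By Lemmas~\ref{lem.W}(3) and~\ref{lem.recognition}, there is a 2-localization sequence $\cW_0 \to \cW \to \cW_1$ whose middle sequence $P_\cW \to \id \to Q_\cW$ has component $a \to b \to c$ at $b$. Tensor it with $\cX$. The result is a 2-localization sequence with middle term $\cZ := \cX \otimes \cW$, and with $P = \cX \otimes P_\cW$ and $Q = \cX \otimes Q_\cW$. It is compact, since $\Funtwo(\cZ,-) \simeq \Funtwo(\cW,\Funtwo(\cX,-))$ preserves filtered colimits.

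By Lemma~\ref{lem.W}(2), a given 1-localization sequence in $\Funtwo(\cX,\cY)$ is the image of $a \to b \to c$ under some $w \colon \cW \to \Funtwo(\cX,\cY)$. Let $g \colon \cZ \to \cY$ be the transpose of $w$, and let $f := \cX \otimes b \colon \cX \to \cZ$. Then $g \circ (\cX \otimes T) \circ f \simeq w(Tb)$, naturally in $T \in \Funtwo(\cW,\cW)$. Applying this to $P_\cW \to \id \to Q_\cW$ identifies $gPf \to gf \to gQf$ with the given sequence.
\end{proof}

\section{Motives and K-theory}
\label{sec.mot}

In this section, we present $(2,1)$-ary K-theory by generators and relations (\S\ref{sub.motquot}). We then prove Theorem~\ref{thm.A} and show that its hypothesis cannot be dropped (\S\ref{sub.A}).

\subsection{Compact motives as a quotient}
\label{sub.motquot}

\begin{definition}
\label{def.mot}
A \bit{motive} over $\cA \in \St_2$ is a functor $(\iota_1\cA)^\op \to \Sp$ that sends $0$ to $0$ and 1-localization sequences to exact sequences. Motives form a reflective subcategory $\Mot(\cA) \subseteq \Fun((\iota_1\cA)^\op,\Sp)$. We write $L_\cA$ for the reflection and set $\cL_\cA(B) := L_\cA[B]$.
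\end{definition}

\begin{notation}
\label{not.N}
Let $\cN_\cA \subseteq \bS[\iota_1\cA]$ be the stable subcategory generated by $[0]$ and by the total cofibers of the squares
\[
\begin{tikzcd}
{[A]} \arrow[r] \arrow[d] & {[B]} \arrow[d] \\
{[0]} \arrow[r] & {[C]}
\end{tikzcd}
\]
for all 1-localization sequences $A \to B \to C$ in $\cA$.
\end{notation}

The following is an instance of the familiar description of the compact objects in a localization \cite{Nee}.

\begin{lemma}
\label{lem.Kquot}
There is an equivalence $\Kto(\cA) \simeq (\bS[\iota_1\cA]/\cN_\cA)^\idem$ under which $\cL_\cA$ is the functor $B \mapsto [B]$.
\end{lemma}

\begin{proof}
Spectral presheaves on $\iota_1\cA$ are the same as exact functors $\bS[\iota_1\cA]^\op \to \Sp$, and the motives are those that vanish on $\cN_\cA$. By Fact~\ref{fact.verdier},
\[
\Mot(\cA) \simeq \Funex((\bS[\iota_1\cA]/\cN_\cA)^\op,\Sp) \simeq \Ind(\bS[\iota_1\cA]/\cN_\cA).
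\]
Now pass to compact objects.
\end{proof}

\subsection{From cotensors to K-theory}
\label{sub.A}

Recall that $\cX$ \bit{admits cotensors by $[n]$} if the presheaf $\Fun([n],\hom_\cX(-,B))$ is representable for every $B \in \cX$.

\begin{theorem}
\label{thm.A.body}
Suppose that $\cX \in \St_2$ admits cotensors by $[n]$ for all $n \geq 0$. Then for every $B \in \cX$, the motive $\cL_\cX B$ is canonically the presheaf $\K_B := \K(\hom_\cX(-,B))$. Consequently, for all $A \in \cX$,
\[
\hom_{\Mot(\cX)}(\cL_\cX A,\cL_\cX B) \simeq \K(\hom_\cX(A,B)).
\]
\end{theorem}

\begin{proof}
Put $h_B := \Sigma^\infty \iota_0\hom_\cX(-,B)$, with the zero morphism as basepoint. This is the cofiber of $[0] \to [B]$. So $L_\cX h_B \simeq \cL_\cX B$, and $\hom(h_B,M) \simeq M(B)$ for every motive $M$. It suffices to show that $\K_B$ is a motive and that the canonical map $h_B \to \K_B$ is a \emph{local equivalence}, meaning that $L_\cX$ inverts it.

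Clearly $\K_B(0) \simeq 0$. Given a 1-localization sequence in $\cX$, additivity (Fact~\ref{fact.additivity}) applied to its middle sequence gives $\id \simeq R^*i^* + L^*j^*$ on the value of $\K_B$ at its middle term. Together with conditions (1) and (2) of Definition~\ref{def.loc}, this shows that $\K_B$ carries the sequence to a split exact sequence. So $\K_B$ is a motive.

For $k \geq 1$, the stable category $S_k\cC \simeq \Fun([k-1],\cC)$ consists of chains $x_1 \to \cdots \to x_k$ in $\cC$, while $S_0\cC = 0$. So $S_k\hom_\cX(-,B)$ is represented by an object $S_kB \in \cX$. There is a 1-localization sequence
\[
\cC \xra{\ s\ } S_k\cC \xra{\ d_0\ } S_{k-1}\cC,
\]
in which $s$ forms constant chains. The right adjoints are $x_\bullet \mapsto x_1$ and the degeneracy $s_0$, and the middle sequence is
\[
(x_1,\dots,x_1) \longrightarrow (x_1,\dots,x_k) \longrightarrow (0,x_2/x_1,\dots,x_k/x_1).
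\]
These adjunctions are induced by adjunctions among the posets $[1]$, $[k]$, and $[k-1]$, so they are natural in $\cC$. By Yoneda we obtain a 1-localization sequence $B \to S_kB \to S_{k-1}B$ in $\cX$.

A motive $M$ carries this to an exact sequence that is split by $s_0$. Thus $(s^*,s_0^*) \colon M(S_kB) \to M(B) \oplus M(S_{k-1}B)$ is an equivalence. By induction, the $k$ degeneracies $B = S_1B \to S_kB$ induce an equivalence $M(S_kB) \simeq M(B)^{\oplus k}$. In other words,
\begin{equation}
\label{eq.skeleton}
h_B^{\oplus k} \longrightarrow h_{S_kB}
\end{equation}
is a local equivalence, for every $B \in \cX$ and $k \geq 0$.

Now, $\K_B$ is by definition the colimit of the sequence
\[
h_B \longrightarrow \Sigma^{-1}|h_{S_\bullet B}| \longrightarrow \Sigma^{-2}|h_{S_\bullet S_\bullet B}| \longrightarrow \cdots,
\]
whose maps come from the inclusion of the 1-skeleton in the new simplicial direction. In degree $k$, the inclusion of the 1-skeleton of $h_{S_\bullet B}$ is exactly \eqref{eq.skeleton}. Each map in the sequence is therefore a desuspension of a colimit of maps \eqref{eq.skeleton}, taken for the objects $S_{k_1}\cdots S_{k_n}B$. Local equivalences are closed under desuspension and colimits, so $h_B \to \K_B$ is a local equivalence.
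\end{proof}

\begin{example}
\label{ex.counter}
Let $\cD := \mathsf{Perf}(\mathbb{Q})$, and let $\cX \subset \St$ be the full sub-2-category on the powers $\cD^n$ for $n \geq 0$. It is a small stable 2-category.

Consider a 1-localization sequence in $\cX$ with middle term $\cD^n$. The image of $i$ is the thick subcategory $\ker L$, so it is a product of some of the factors. The image of $j$ is its right orthogonal, the product of the other factors. Thus every 1-localization sequence in $\cX$ is a direct sum decomposition.

For $\cA \in \cX$, let $G(\cA)$ be the group completion of the monoid $\pi_0\iota_0\Funex(\cA,\cD)$ under direct sum. Then $G$ preserves finite sums, so the presheaf $HG$ of Eilenberg--Mac\,Lane spectra is a motive. The class of $\id_\cD$ defines a map $\cL_\cX\cD \to HG$, and hence a homomorphism
\[
\pi_0\hom_{\Mot(\cX)}(\cL_\cX\cD,\cL_\cX\cD) \longrightarrow G(\cD)
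\]
that sends $\cL_\cX(f)$ to the class of $f$. It is therefore surjective. Since $\Funex(\cD,\cD) \simeq \cD$, the target is free on the infinitely many shift functors. But $\K_0(\hom_\cX(\cD,\cD)) \cong \K_0(\cD) \cong \mathbb{Z}$. So the conclusion of Theorem~\ref{thm.A.body} fails for $\cX$.
\end{example}

\begin{remark}
The proof of \cite[Theorem 2.3.1]{MGS} uses an exact sequence of motives built from the presheaves $S_k\hom_\cX(-,B)$. The definition of a motive supplies this exactness when these presheaves are representable. In Example~\ref{ex.counter} they are not.
\end{remark}

\section{From Verdier quotients to secondary K-theory}
\label{sec.21mot}

In this section, we compute the localization onto $(2,1)$-motives (\S\ref{sub.21quot}). We then deduce Theorem~\ref{thm.B} (\S\ref{sub.B}) and Theorem~\ref{thm.C} (\S\ref{sub.C}).

\subsection{$(2,1)$-motives as quotients}
\label{sub.21quot}

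Write $\PSh := \Fun((\iota_2\St_2^\omega)^\op,\St)$. For $M \in \PSh$, we abbreviate $M(f)$ by $f^*$.

\begin{definition}
\label{def.21mot}
A presheaf $M \in \PSh$ is a \bit{$(2,1)$-motive} if its values are idempotent-complete, $M(0) \simeq 0$, and it sends compact 2-localization sequences to 1-localization sequences. These span the full sub-2-category $\Mot_{2,1} \subseteq \PSh$.
\end{definition}

\begin{definition}
Fix $M \in \PSh$ and a compact 2-localization sequence with middle term $\cZ$. Applying $M$ to the middle sequence gives a square
\[
\begin{tikzcd}
P^* \arrow[r] \arrow[d] & \id \arrow[d] \\
0^* \arrow[r] & Q^*
\end{tikzcd}
\]
of exact endofunctors of $M(\cZ)$. We call its total cofiber $\delta \colon M(\cZ) \to M(\cZ)$ a \bit{defect} of $M$. Morphisms in $\PSh$ commute with defects, since they are natural in 2-morphisms and have exact components.
\end{definition}

\begin{lemma}
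\label{lem.defect}
Suppose that $M \in \PSh$ has idempotent-complete values and that $M(0) \simeq 0$. Then $M$ is a $(2,1)$-motive if and only if all of its defects vanish.
\end{lemma}

\begin{proof}
The functor $M$ reverses 1-morphisms but not 2-morphisms. So it sends a compact 2-localization sequence to a sequence
\[
M(\cZ_0) \xra{\ R^*\ } M(\cZ) \xra{\ j^*\ } M(\cZ_1)
\]
with right adjoints $i^*$ and $L^*$. Condition (1) of Definition~\ref{def.loc} is inherited, and condition (2) holds because $Rj$ factors through $0$. Condition (3) asks that $P^* \to \id \to Q^*$ be exact. The nullhomotopy is unique, since $\hom(R^*i^*,L^*j^*) \simeq \hom(j^*R^*i^*,j^*) \simeq 0$. So condition (3) says that $\delta \simeq 0$.
\end{proof}

Call an object $r \in M(\cZ)$ a \bit{relation} if $\cZ = 0$ or if $r$ is a value of a defect. For $\cX \in \St_2^\omega$, let $N(\cX) \subseteq M(\cX)$ be the stable subcategory generated by the objects $f^*r$, for all $f \colon \cX \to \cZ$ in $\St_2^\omega$ and all relations $r \in M(\cZ)$.

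\begin{proposition}
\label{prop.quotient}
The inclusion $\Mot_{2,1} \subseteq \PSh$ has a left adjoint $L_{2,1}$, given by
\[
(L_{2,1}M)(\cX) \simeq \big(M(\cX)/N(\cX)\big)^\idem.
\]
\end{proposition}

\begin{proof}
The subcategories $N(\cX)$ are preserved by pullback, so they form a subfunctor $N \subseteq M$. Let $M/N$ be its cofiber in $\PSh$, whose values are the Verdier quotients (Facts~\ref{fact.presheaves} and~\ref{fact.verdier}). Let $\overline{M}$ be the objectwise idempotent completion of $M/N$.

We have $\overline{M}(0) \simeq 0$. A defect of $\overline{M}$ vanishes on the image of $M(\cZ)$, because relations lie in $N$. Every object of $\overline{M}(\cZ)$ is a retract of one in this image, so the defect is zero. Thus $\overline{M}$ is a $(2,1)$-motive by Lemma~\ref{lem.defect}.

For any $(2,1)$-motive $M'$, we have
\[
\hom(\overline{M},M') \simeq \hom(M/N,M') \simeq \mathsf{fib}\big(\hom(M,M') \to \hom(N,M')\big).
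\]
A morphism $M \to M'$ carries relations to relations, and those of $M'$ are zero. So it vanishes on $N$, and the fiber is all of $\hom(M,M')$.
\end{proof}

\begin{notation}
\label{not.L21}
For $\cY \in \St_2$, we set $M_\cY := \bS[\iota_1\Funtwo(-,\cY)] \in \PSh$ and $\cL_{2,1}\cY := L_{2,1}M_\cY$. For compact $\cX$ and any $(2,1)$-motive $M$, the Yoneda lemma gives
\begin{equation}
\label{eq.yoneda}
\hom_{\Mot_{2,1}}(\cL_{2,1}\cX,M) \simeq M(\cX).
\end{equation}
\end{notation}

\subsection{Comparing the relations}
\label{sub.B}

\begin{theorem}
\label{thm.B.body}
Let $\cX,\cY \in \St_2$, with $\cX$ compact, and put $\cA := \Funtwo(\cX,\cY)$. There is a canonical equivalence of stable categories
\[
\hom_{\Mot_{2,1}}(\cL_{2,1}\cX,\cL_{2,1}\cY) \simeq \Kto(\cA),
\]
under which the action of $\cL_{2,1}$ on morphisms is the functor $\cL_\cA$.
\end{theorem}

\begin{proof}
By \eqref{eq.yoneda} and Proposition~\ref{prop.quotient}, the left side is $(\bS[\iota_1\cA]/N(\cX))^\idem$, where $N \subseteq M_\cY$ is generated by the relations. By Lemma~\ref{lem.Kquot}, the right side is $(\bS[\iota_1\cA]/\cN_\cA)^\idem$. In both cases a morphism $\cX \to \cY$ goes to its class in the quotient. So it suffices to show that $N(\cX) = \cN_\cA$.

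The stable category $M_\cY(\cZ)$ is generated by the objects $[g]$ for $g \colon \cZ \to \cY$, and the functors $f^*$ and $\delta$ are exact. Hence $N(\cX)$ is generated by $[0]$, which comes from $\cZ = 0$, and by the objects $f^*\delta[g]$. The latter are the total cofibers of the squares
\[
\begin{tikzcd}
{[gPf]} \arrow[r] \arrow[d] & {[gf]} \arrow[d] \\
{[0]} \arrow[r] & {[gQf]}.
\end{tikzcd}
\]
By Proposition~\ref{prop.factor}, these are exactly the squares of Notation~\ref{not.N}.
\end{proof}

\subsection{Secondary K-theory}
\label{sub.C}

In this subsection, we check that Theorem~\ref{thm.A.body} applies to compact $(2,1)$-motives, and then conclude.

\begin{lemma}
\label{lem.compact}
The 2-category $\Mot_{2,1}^\omega$ is essentially small and stable. It contains $\cL_{2,1}\cX$ for every compact $\cX$, and it admits cotensors by $[n]$ for all $n \geq 0$.
\end{lemma}

\begin{proof}
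Finite sums, filtered colimits, and the cotensors $M^{[n]} := \Fun([n],M(-))$ in $\PSh$ are formed objectwise. They preserve idempotent-completeness\footnote{For filtered colimits, use that a stable category is idempotent-complete if and only if its homotopy category is \cite[Lemma 1.2.4.6]{HA}.} and the vanishing of $M(0)$ and of the defects. By Lemma~\ref{lem.defect}, they preserve $\Mot_{2,1}$. In particular, $\iota_1\Mot_{2,1}$ is an accessible localization of the presentable category $\iota_1\PSh$, so its compact objects are essentially small. The compact $(2,1)$-motives are closed under finite sums, and they include $\cL_{2,1}\cX$ by \eqref{eq.yoneda}.

It remains to show that $M^{[n]}$ is compact when $M$ is. Put $\cE := \bS[[n]^\op] \subseteq \Fun([n],\Sp)$. For $\cC \in \St$, the natural functor $\cE \otimes \cC \to \Fun([n],\cC)$ is fully faithful, being a restriction of the equivalence $\Fun([n],\Sp) \otimes \Ind(\cC) \simeq \Fun([n],\Ind(\cC))$. It is essentially surjective, because every chain is an iterated extension of chains $0 \to \cdots \to 0 \to x = \cdots = x$. Thus $M^{[n]} \simeq \cE \otimes M$, and so
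\[
\hom(M^{[n]},-) \simeq \Fun([n]^\op,\hom(M,-)).
\]
This preserves filtered colimits.
\end{proof}

\begin{theorem}
\label{thm.C.body}
For compact $\cX,\cY \in \St_2$, there is a canonical equivalence of spectra
\[
\hom_{\Mot_2}(\cL_2\cX,\cL_2\cY) \simeq \Ktwo(\Funtwo(\cX,\cY)).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.compact}, Theorem~\ref{thm.A.body} applies to $\Mot_{2,1}^\omega$. Combining it with Theorem~\ref{thm.B.body} gives
\[
\hom_{\Mot_2}(\cL_2\cX,\cL_2\cY)
\simeq \K\big(\hom_{\Mot_{2,1}}(\cL_{2,1}\cX,\cL_{2,1}\cY)\big)
\simeq \K\big(\Kto(\Funtwo(\cX,\cY))\big). \qedhere
\]
\end{proof}

\appendix

\section{Some standard results}
\label{app}

In this appendix, we state the general results used above, first on enriched categories (\S\ref{sub.appenr}) and then on stable categories (\S\ref{sub.appst}).

\subsection{Enriched categories}
\label{sub.appenr}

Let $\cV$ be a presentably symmetric monoidal category. We need the cases $\cV = \iota_1\Cat$ and $\cV = \iota_1\St$, whose enriched categories are the 2-categories and the stably-enriched 2-categories.

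\begin{fact}[{\cite{GH,HauTensor}}]
\label{fact.enriched}
Small $\cV$-categories form a presentable, closed symmetric monoidal category. It is a localization of the presentable category of categorical $\cV$-algebras, and the completion maps are fully faithful and essentially surjective. A symmetric monoidal left adjoint between enriching categories induces one between categories of enriched categories.
\end{fact}

\noindent In particular, applying $\bS[-]$ to hom-categories defines a symmetric monoidal left adjoint from 2-categories to stably-enriched 2-categories. We call it \bit{stabilization} and denote it by $\bS[-]$ as well.

\begin{fact}[{\cite{HinYoneda,HinColimits,Hei}}]
\label{fact.presheaves}
Enriched presheaves on a small $\cV$-category satisfy the Yoneda lemma and have a presentable underlying category. They admit enriched limits, colimits, tensors, and cotensors, all formed objectwise. The closure of the representables under finite coproducts is the free completion under finite coproducts. Hom-objects in enriched functor categories are given by ends; in particular, a 2-morphism in a functor 2-category is invertible when its components are.
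\end{fact}

\noindent We write $\Env$ for this completion when $\cV = \iota_1\St$. The statements on presheaves apply to $\Fun(\cB^\op,\St)$ for any small 2-category $\cB$, since it consists of the enriched presheaves on $\bS[\cB]$.

\begin{observation}
\label{obs.closed}
Write $[\cX,\cY]$ for the internal hom of stably-enriched 2-categories. We recall why this is the full sub-2-category $\Funtwo(\cX,\cY) \subseteq \Fun(\cX,\cY)$, following \cite[\S B.2]{MGS}.

For a 2-category $\cK$, adjunction identifies the 2-category underlying $[\bS[\cK],\cY]$ with $\Fun(\cK,\cY)$. The evaluation functors to $\cY$ are 2-exact and jointly detect invertible 2-morphisms. So they detect zero objects and exact sequences in hom-categories. A functor $\cK \to [\cX,\cY]$ is the same as a 2-exact functor $\cX \to \Fun(\cK,\cY)$. It is therefore the same as a functor $\cK \to \Fun(\cX,\cY)$ with 2-exact values, as claimed.

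If $\cY$ has finite sums, then so does $[\cX,\cY]$. Hence the localization $\Env$ onto $\St_2$ is symmetric monoidal, and $\St_2$ is closed with the same internal hom.
\end{observation}

\begin{fact}[{\cite{Rez}}]
\label{fact.cells}
The category of small 2-categories is compactly generated, the cells $c_0,c_1,c_2$ jointly detect equivalences, and finite products of cells are compact.
\end{fact}

\noindent Consequently, finite limits and the functors $\Fun(c_k,-)$ commute with filtered colimits of 2-categories. The hom-categories of a filtered colimit are filtered colimits of hom-categories, so filtered colimits in $\St_2$ are computed on underlying 2-categories. It follows that $\iota_1\St_2$ is presentable and that $\St_2^\omega$ is essentially small.

\begin{fact}[{\cite[Corollary 5.2.12]{AGH}; see also \cite{HauLax}}]
\label{fact.mates}
Let $\varphi \colon F \to G$ be a natural transformation between functors of 2-categories. It has a right adjoint in the functor 2-category if and only if each component $\varphi_x$ has a right adjoint $\rho_x$ and, for each $g \colon x \to y$, the mate $F(g)\rho_x \to \rho_y G(g)$ of the naturality square is invertible.
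\end{fact}

\subsection{Stable categories}
\label{sub.appst}

\begin{fact}[{\cite[Theorem I.3.3]{NS}}]
\label{fact.verdier}
For a stable subcategory $\cN$ of $\cC \in \St$, the Verdier quotient $\cC \to \cC/\cN$ is essentially surjective. Restriction along it identifies $\Funex(\cC/\cN,\cD)$ with the full subcategory of $\Funex(\cC,\cD)$ on the functors that vanish on $\cN$.
\end{fact}

\begin{fact}[{Additivity, \cite[Theorem 1.4.2]{Wal}; see \cite{HLS} for stable categories}]
\label{fact.additivity}
If $F' \to F \to F''$ is an exact sequence of exact functors between small stable categories, then $\K(F) \simeq \K(F') + \K(F'')$.
\end{fact}

\end{document}
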